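\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{c-example}[theorem]{Counter-example}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PO}{\mathsf{PreOrd}(\mathbb C)}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\cl}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title[Short exact sequences in the stable category]{Short exact sequences in the stable category of preorders: preservation and lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borceux, Campanini and Gran proved that the canonical functor from the category of internal preorders in a pretopos $\C$ to its stable category sends short $\Z$-exact sequences to short exact sequences, provided that transitive closures exist in $\C$. We remove this hypothesis. It suffices that $\C$ be a coherent category which is exact or has disjoint finite coproducts, while the result fails for arbitrary coherent categories. We then determine when the converse holds. For a pretopos $\C$, all the short exact sequences of the stable category lift to short $\Z$-exact sequences if and only if $\C$ has coequalizers, and the stable category has cokernels if and only if $\C$ has transitive closures. These two conditions are shown to be different. The preservation theorem and the lifting criterion extend to pretorsion theories in lextensive categories.
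\end{abstract}

\maketitle

\section*{Introduction}

Equivalence relations and partial orders form a pretorsion theory in the category of preordered sets, whose class $\Z$ of trivial objects consists of the discrete preorders. Facchini and Finocchiaro \cite{FF} associated with it a pointed category, the \emph{stable category}, in which short $\Z$-exact sequences become short exact sequences. Borceux, Campanini and Gran \cite{BCG1} constructed a stable category $\Stab(\C)$ and a functor
$$\Sigma\colon \PO\longrightarrow \Stab(\C)$$
for the internal preorders in any coherent category $\C$. Their main theorem \cite[Theorem~7.14]{BCG1} asserts that $\Sigma$ sends short $\Z$-exact sequences to short exact sequences when $\C$ is a \emph{$\tau$-pretopos}, that is, a pretopos in which every relation on an object has a transitive closure.

This result has been extended in two directions. In an arbitrary pretopos, $\Sigma$ preserves the \emph{canonical} sequences of the pretorsion theory \cite[Proposition~2.2]{BCG2}; Borceux and Clementino \cite{BC} study these sequences for more general systems of subobjects. For arbitrary sequences, the strongest result known to us is \cite[Theorem~4.6]{BCG3}. It concerns pretorsion theories in lextensive categories, and assumes that \emph{all} $\Z$-kernels and \emph{all} $\Z$-cokernels exist. For preorders in a pretopos, this turns out to be the $\tau$-condition again (Theorem~\ref{cokernels}).

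We first show that no existence assumption is needed (Theorem~\ref{preservation}). The functor $\Sigma$ preserves every $\Z$-kernel and every $\Z$-cokernel that exists, both in the lextensive context and for preorders in any coherent category which is exact \emph{or} has disjoint finite coproducts. Thus either half of the definition of a pretopos is sufficient. The reason is that a $\Z$-cokernel always restricts to a $\Z$-cokernel on each summand, so that the hypothesis of \cite[Lemma~7.11]{BCG1} is automatic. The two halves cannot both be dropped (Counter-example~\ref{S3}).

We then turn to the converse. If all $\Z$-kernels and $\Z$-cokernels exist, it follows from the results quoted above that every short exact sequence of the stable category comes from a short $\Z$-exact sequence. We prove that this happens exactly when the \emph{identity morphisms} have $\Z$-kernels and $\Z$-cokernels (Theorem~\ref{lifting}). For a pretopos $\C$ the outcome is the following (Theorems~\ref{preservation}, \ref{coequalizers} and~\ref{cokernels}):
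\begin{enumerate}
\item for every preorder $B$, the functor $\Sigma$ induces an injection from the isomorphism classes of short $\Z$-exact sequences with middle term $B$ to those of short exact sequences with middle term $\Sigma(B)$;
\item all these injections are bijections if and only if $\C$ has coequalizers;
\item $\Stab(\C)$ has cokernels if and only if $\C$ is a $\tau$-pretopos.
\end{enumerate}
In the last section we exhibit a pretopos without coequalizers, and a pretopos with coequalizers which is not a $\tau$-pretopos (Theorem~\ref{separation}). The three statements therefore apply to three different classes of pretoposes.

\section{Preliminary notions}

Let $\A$ be a category and $\Z$ a class of objects of $\A$. A morphism is \emph{trivial} if it factors through an object of $\Z$, and an object is \emph{null} if its identity is trivial. A \emph{$\Z$-kernel} of $f$ is a morphism $k$ such that $fk$ is trivial and every $g$ with $fg$ trivial factors uniquely through $k$. It is a monomorphism. The notion of \emph{$\Z$-cokernel} is dual. A pair $(k,q)$ is a \emph{short $\Z$-exact sequence} if $k$ is a $\Z$-kernel of $q$ and $q$ is a $\Z$-cokernel of $k$. The following fact is well known.

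\begin{lemma}\label{cancel}
If $k$ is a $\Z$-kernel and $kg$ is trivial, then $g$ is trivial. If $q$ is a $\Z$-cokernel and $hq$ is trivial, then $h$ is trivial.
\end{lemma}
\begin{proof}
Let $k$ be a $\Z$-kernel of $f$, and write $kg=ba$ with the domain of $b$ in $\Z$. Since $fb$ is trivial, $b=kb'$ for some $b'$, whence $g=b'a$. The second statement is dual.
\end{proof}

Let $\C$ be a coherent category \cite[A1.4]{Elep}. It is \emph{positive} if it has disjoint finite coproducts, and it is a \emph{pretopos} if it is positive and exact. We write $\Eq(f)$ for the kernel pair of $f$ and $\Delta$ for the equality relation. The objects of $\PO$ are the pairs $(A,\rho)$, where $\rho$ is a reflexive and transitive relation on $A$, and the morphisms are the monotone ones. In $\PO$ the class $\Z$ always consists of the discrete preorders $(A,\Delta)$. If $r_1,r_2\colon\rho\to A$ are the projections, a morphism $f\colon (A,\rho)\to(B,\sigma)$ is trivial if and only if $fr_1=fr_2$. Its $\Z$-kernel is $(A,\rho\cap\Eq(f))\to(A,\rho)$ \cite[Lemma~1.3]{BCG1}. For $\Z$-cokernels we use a variant of \cite[Proposition~7.3]{BCG1}.

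\begin{lemma}\label{description}
Let $\C$ be coherent. A morphism $q\colon(B,\sigma)\to(Q,\tau)$ is a $\Z$-cokernel of $f\colon(A,\rho)\to(B,\sigma)$ if and only if $q$ is a coequalizer of $fr_1$ and $fr_2$ in $\C$ and $\tau$ is the least preorder on $Q$ containing $q(\sigma)$.
\end{lemma}
\begin{proof}
Let $q$ be a $\Z$-cokernel. Its universal property, applied to the indiscrete preorders $(Y,Y\times Y)$, says that it is a coequalizer. If a preorder $\theta$ contains $q(\sigma)$, then $q\colon(B,\sigma)\to(Q,\theta)$ factors through $(Q,\tau)$, necessarily by $1_Q$, so that $\tau\le\theta$.

Conversely, let $g\colon(B,\sigma)\to(Y,\upsilon)$ be such that $gf$ is trivial. Then $g=hq$ for a unique $h$ in $\C$. The preorder $h^{-1}(\upsilon)$ contains $q(\sigma)$, hence $\tau$, and so $h$ is monotone.
\end{proof}

\section{The stable category}

The following definition allows us to treat together the constructions of \cite{BCG1} and \cite{BCG3}. It is a Boolean version of the coherent systems of subobjects of \cite{BC}.

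\begin{definition}
Let $\A$ be a finitely complete category with a strict initial object $0$, and $\Z$ a class of objects containing $0$. A \emph{system of summands} assigns to each object $X$ a class $\Sum(X)$ of subobjects, the \emph{summands} of $X$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] $\Sum(X)$ is a Boolean algebra with bounds $0$ and $X$, whose meets are the intersections. The summands of $U\in\Sum(X)$ are the summands of $X$ contained in $U$. Pulling back along any $f\colon X\to Y$ gives a Boolean homomorphism $f^{-1}\colon\Sum(Y)\to\Sum(X)$.
\item[(S2)] If $U\in\Sum(X)$, then $X$ is the coproduct of $U$ and of its complement $U^c$. A morphism which is trivial on $U$ and on $U^c$ is trivial.
\item[(S3)] If a trivial morphism factors through a summand of its codomain, the factorization is trivial.
\end{enumerate}
The system is \emph{positive} if any two objects $X$ and $Y$ are complementary summands of some object, which is then their coproduct $X+Y$.
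\end{definition}

\begin{examples}\label{ex}
(a) Let $\A$ be lextensive \cite{CLW}, and let $\Z$ be closed under finite coproducts and complemented subobjects. The complemented subobjects form a positive system of summands. For (S3), pull the summand back to the object of $\Z$ through which the morphism factors. When $\Z$ comes from a pretorsion theory, these are the assumptions under which the stable category is defined in \cite[Section~3]{BCG3}.

(b) Let $\A=\PO$ with $\C$ coherent. A complemented subobject $U$ of $A$, with the induced preorder, is \emph{clopen} in $(A,\rho)$ if
$$\rho\le (U\times U)\cup(U^c\times U^c).$$
The clopen subobjects form a system of summands. Indeed, the Boolean operations and the coproduct decomposition are established in \cite[Sections~1 and~2]{BCG1}, and the assertions about trivial morphisms follow from the criterion $fr_1=fr_2$. If $\C$ is positive, so is this system, since $(A,\rho)$ and $(B,\sigma)$ are complementary clopen subobjects of $(A+B,\rho\cup\sigma)$.
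\end{examples}

\noindent{\bf Convention.} From now on $\A$ is equipped with a system of summands. For $f\colon X\to Y$ and $V\in\Sum(Y)$, we write $f_V\colon f^{-1}(V)\to V$ for the pullback of $f$. The morphism into a product with components $a$ and $b$ is denoted by $\binom ab$.
\medskip

A \emph{partial morphism} $(U,f)\colon X\to Y$ consists of $U\in\Sum(X)$ and $f\colon U\to Y$. Composition is given by $(V,g)(U,f)=(f^{-1}(V),gf_V)$. Two parallel partial morphisms $(U,f)$ and $(V,g)$ are \emph{equivalent} if there is a summand $W\le U\cap V$, called a \emph{witness}, such that
$$f=g\ \text{ on } W,\qquad f\ \text{ is trivial on } U\setminus W,\qquad g\ \text{ is trivial on } V\setminus W.$$

As in \cite[Section~4]{BCG1}, this is a congruence. For transitivity one intersects the two witnesses and uses (S2). After precomposition with $(T,a)$, a witness is $a^{-1}(W)$. After postcomposition with $(T,b)$, a witness is $W\cap f^{-1}(T)=W\cap g^{-1}(T)$, by (S3).

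The quotient category is the \emph{stable category} $\Stab$. We write $\cl Uf$ for the class of $(U,f)$, and define $\Sigma\colon\A\to\Stab$ by $\Sigma f=\cl Xf$ for $f\colon X\to Y$. In Examples~\ref{ex} we recover the stable categories of \cite{BCG3} and \cite{BCG1}. The latter is denoted by $\Stab(\C)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $0$ is a zero object of $\Stab$, and $\cl Uf=0$ if and only if $f$ is trivial.
\item For $U\in\Sum(X)$, the morphism $\cl U{1_U}\colon X\to U$ is a split epimorphism. It is invertible if $U^c$ is null.
\item $\cl Uf$ and $\Sigma f$ have the same cokernels.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion holds because $0$ is strict. The zero morphisms are represented by the partial morphisms defined on $0$, for which the only possible witness is $0$.

(2) The inclusion $u\colon U\to X$ gives a section $\Sigma u$. If $U^c$ is null, then $U$ is a witness for $\cl Uu=1_X$.

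(3) This follows from (2), since $\cl Uf=\Sigma f\circ\cl U{1_U}$.
\end{proof}

\section{Preservation properties of $\Sigma$}

For kernels, the argument of \cite[Proposition~7.1]{BCG1} applies without change.

\begin{Prop}\label{kernels}
If $k$ is a $\Z$-kernel of $f$, then $\Sigma k$ is a kernel of $\Sigma f$.
\end{Prop}
\begin{proof}
We have $\Sigma f\circ\Sigma k=0$. If $\Sigma f\circ\cl Um=0$, then $fm$ is trivial, so $m=km'$ and $\cl Um=\Sigma k\circ\cl U{m'}$. By Lemma~\ref{cancel}, a witness for $\cl U{kg}=\cl V{kh}$ is a witness for $\cl Ug=\cl Vh$. Hence $\Sigma k$ is a monomorphism.
\end{proof}

\begin{definition}
A $\Z$-cokernel $q\colon B\to Q$ of $f\colon A\to B$ is \emph{decomposable} if $q^{-1}\colon\Sum(Q)\to\Sum(B)$ is bijective and $q_V$ is a $\Z$-cokernel of $f_{q^{-1}(V)}$ for every $V\in\Sum(Q)$.
\end{definition}

The next statement is the form of \cite[Lemma~7.11]{BCG1} that we need.

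\begin{Prop}\label{decomposable}
If $q$ is a decomposable $\Z$-cokernel of $f$, then $\Sigma q$ is a cokernel of $\Sigma f$.
\end{Prop}
\begin{proof}
We have $\Sigma q\circ\Sigma f=0$. Suppose that $\cl Ug\circ\Sigma f=0$, that is, $gf_U$ is trivial. Write $U=q^{-1}(V)$. Then $g=hq_V$ for some $h$, and $\cl Ug=\cl Vh\circ\Sigma q$.

It remains to prove that $\Sigma q$ is an epimorphism. Let $\cl{V_1}{h_1}\circ\Sigma q=\cl{V_2}{h_2}\circ\Sigma q$. Since $q^{-1}$ is a Boolean isomorphism, any witness has the form $q^{-1}(V)$ with $V\le V_1\cap V_2$. As $q_V$ is an epimorphism, $h_1=h_2$ on $V$. As $q_{V_i\setminus V}$ is a $\Z$-cokernel, $h_i$ is trivial on $V_i\setminus V$ by Lemma~\ref{cancel}. So $V$ is a witness for $\cl{V_1}{h_1}=\cl{V_2}{h_2}$.
\end{proof}

\begin{Prop}\label{positive}
If the system of summands is positive, every $\Z$-cokernel is decomposable.
\end{Prop}
\begin{proof}
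Let $q\colon B\to Q$ be a $\Z$-cokernel of $f$. Suppose that $U\in\Sum(B)$ and $g\colon U\to Y$ are such that $gf_U$ is trivial. By (S2), the morphism
$$g+q|_{U^c}\colon\ B=U+U^c\longrightarrow Y+Q$$
has a trivial composite with $f$. It therefore equals $sq$ for some $s\colon Q\to Y+Q$. The summand $V=s^{-1}(Y)$ satisfies
\begin{equation}\label{split}
q^{-1}(V)=U\qquad\text{and}\qquad g=s_Y\,q_V.
\end{equation}
Taking $g=q|_U$ shows that $q^{-1}$ is surjective.

Suppose that $q^{-1}(V)=0$. Let $e\colon V+V^c\to Q+Q$ be the sum of the two inclusions, and $\iota_2\colon Q\to Q+Q$ the second coprojection. As $q$ factors through $V^c$, we have $eq=\iota_2q$, hence $e=\iota_2$. Pulling back the first copy of $Q$ gives $V=0$. The Boolean homomorphism $q^{-1}$ is thus injective.

Finally, let $U=q^{-1}(V)$. The composite $q_Vf_U$ is trivial by (S3). By \eqref{split} and the injectivity of $q^{-1}$, every $g\colon U\to Y$ with $gf_U$ trivial factors through $q_V$. If $hq_V=h'q_V$, the morphisms $h+1$ and $h'+1$ from $V+V^c$ to $Y+V^c$ have the same composite with $q$. They are then equal, and $h=h'$.
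\end{proof}

\begin{Prop}\label{exact}
If $\C$ is an exact coherent category, every $\Z$-cokernel in $\PO$ is decomposable.
\end{Prop}
\begin{proof}
Let $q\colon(B,\sigma)\to(Q,\tau)$ be a $\Z$-cokernel of $f\colon(A,\rho)\to(B,\sigma)$. By Lemma~\ref{description}, $q$ is a regular epimorphism in $\C$, so $q^{-1}$ is injective. By the same lemma and exactness, $\Eq(q)$ is the least equivalence relation containing $f(\rho)$.

Let $U$ be clopen in $B$. The equivalence relation $(U\times U)\cup(U^c\times U^c)$ contains $\sigma$, hence $f(\rho)$, hence $\Eq(q)$. Therefore $V=q(U)$ and $q(U^c)$ are complementary, and $q^{-1}(V)=U$. The preorder $(V\times V)\cup(V^c\times V^c)$ contains $q(\sigma)$, hence $\tau$, so $V$ is clopen.

The composite $q_Vf_U$ is trivial by (S3). Let $g\colon U\to(Y,\upsilon)$ be monotone with $gf_U$ trivial. The equivalence relation $\Eq(g)\cup(U^c\times U^c)$ contains $f(\rho)$, hence $\Eq(q)$. Since $q_V$ is a regular epimorphism in $\C$, we get $g=hq_V$ for a unique $h\colon V\to Y$. The preorder $h^{-1}(\upsilon)\cup(V^c\times V^c)$ contains $q(\sigma)$, hence $\tau$. Thus $h$ is monotone.
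\end{proof}

\begin{theorem}\label{preservation}
The functor $\Sigma$ sends $\Z$-kernels to kernels, $\Z$-cokernels to cokernels, and short $\Z$-exact sequences to short exact sequences, in each of the following cases:
\begin{enumerate}
\item the system of summands is positive, for instance when $\A$ is lextensive and $\Z$ is closed under finite coproducts and complemented subobjects;
\item $\A=\PO$, where $\C$ is a coherent category which is positive or exact, for instance any pretopos.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{kernels}, \ref{decomposable}, \ref{positive} and~\ref{exact} with Examples~\ref{ex}.
\end{proof}

\begin{c-example}\label{S3}
There is a Boolean coherent category $\C$ such that $\Sigma\colon\PO\to\Stab(\C)$ does not preserve short $\Z$-exact sequences.
\end{c-example}
\begin{proof}
Let $\Omega=\{1,2,3\}$, with the natural action of the symmetric group $S_3$. Let $\C$ be the full subcategory of those $S_3$-sets which embed in $\Omega^n$ for some $n\ge0$. It is closed under finite products and subobjects, so it is Boolean and coherent. The only point of $\Omega^n$ fixed by the transposition $(2\,3)$ is $(1,\dots,1)$. Hence there is at most one morphism from $\Omega$ to any object of $\C$.

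Let $B=\Omega\times\Omega$, let $U\subseteq B$ be the diagonal, and let $q\colon B\to\Omega$ be the first projection. Put $\sigma=(U\times U)\cup(U^c\times U^c)$ and $\rho=\sigma\cap\Eq(q)$, and consider
$$(B,\rho)\xrightarrow{\ k\ }(B,\sigma)\xrightarrow{\ q\ }(\Omega,\Omega\times\Omega),$$
where $k$ is the identity of $B$. By construction $k$ is the $\Z$-kernel of $q$. If $g\colon B\to Y$ is constant on the classes of $\rho$, then $g|_U=g_1q|_U$ and $g|_{U^c}=g_2q|_{U^c}$ for two morphisms $g_1,g_2\colon\Omega\to Y$. These must be equal, so $g$ factors through the surjection $q$. As $q(\sigma)=\Omega\times\Omega$, Lemma~\ref{description} shows that the sequence is $\Z$-exact.

The morphism $c=\cl U{q|_U}$ satisfies $c\circ\Sigma k=0$. Suppose that $c=\cl Vh\circ\Sigma q$. Since $q|_U$ is not trivial, $V\ne0$, so that $V=\Omega$ and $h=1_\Omega$. A witness for $c=\Sigma q$ is contained in $U$, which forces $q$ to be trivial on $U^c$. This is false, so $\Sigma q$ is not a cokernel of $\Sigma k$.
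\end{proof}

\section{Lifting short exact sequences}

\noindent{\bf Convention.} In this section the system of summands is positive.
\medskip

Assume for the moment that every identity $1_X$ has a $\Z$-cokernel $\pi_X\colon X\to\pi X$. A morphism with domain $X$ is then trivial if and only if it factors through the epimorphism $\pi_X$. In particular $\binom ab$ is trivial whenever $a$ and $b$ are. The object $\pi X$ is null by Lemma~\ref{cancel}, and $X$ is null if and only if $\pi_X$ is invertible. Each $a\colon X\to Y$ induces a unique $\pi(a)$ with $\pi(a)\pi_X=\pi_Ya$.

By Proposition~\ref{positive}, $\pi_X$ induces an isomorphism between $\Sum(X)$ and $\Sum(\pi X)$. The summand corresponding to $U$ can be identified with $\pi U$, the restriction of $\pi_X$ being $\pi_U$. For $V\in\Sum(Y)$ we then have
\begin{equation}\label{pi}
\pi(a)^{-1}(\pi V)=\pi(a^{-1}(V)),
\end{equation}
since both sides pull back to $a^{-1}(V)$ along $\pi_X$.

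\begin{Prop}\label{reflection}
Assume that all identities have $\Z$-cokernels. Then $q\colon B\to Q$ is a $\Z$-cokernel of $f\colon A\to B$ if and only if $\Sigma q$ is a cokernel of $\Sigma f$ and $\pi(q)$ is invertible.
\end{Prop}
\begin{proof}
Let $q$ be a $\Z$-cokernel of $f$. Then $\Sigma q$ is a cokernel of $\Sigma f$ by Theorem~\ref{preservation}. We have $\pi_B=sq$ for some $s$. Its codomain $\pi B$ being null, $s=s'\pi_Q$ for some $s'$. Hence $s'\pi(q)=1$, and the epimorphism $\pi(q)$ is invertible.

Conversely, assume the two conditions. Then $qf$ is trivial. By \eqref{pi}, the map $q^{-1}\colon\Sum(Q)\to\Sum(B)$ is bijective, and $\pi(q_V)$ is invertible for every $V\in\Sum(Q)$.

Let $g\colon B\to Y$ be such that $gf$ is trivial. Write $\Sigma g=\cl{V'}h\circ\Sigma q$, with a witness $W=q^{-1}(V)$, where $V\le V'$. On $W$ we have $g=hq$. On $W^c$ the morphism $g$ is trivial, so for some $g'$
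$$g|_{W^c}=g'\pi_{W^c}=g'\,\pi(q_{V^c})^{-1}\,\pi_{V^c}\,q_{V^c}.$$
Since $Q=V+V^c$, it follows that $g$ factors through $q$.

For the uniqueness, suppose that $h_1q=h_2q$. As $\Sigma q$ is an epimorphism, the morphisms $\binom{1}{h_1},\binom{1}{h_2}\colon Q\to Q\times Y$ have the same image under $\Sigma$. Let $V$ be a witness. Then $h_1=h_2$ on $V$. The inclusion of $V^c$ in $Q$ is trivial, so $V^c$ is null by (S3). Consequently
$$q_{V^c}=\pi_{V^c}^{-1}\,\pi(q_{V^c})\,\pi_{q^{-1}(V^c)}$$
is an epimorphism, and $h_1=h_2$ on $V^c$ as well.
\end{proof}

\begin{Prop}\label{creation}
Assume that all identities have $\Z$-cokernels. Then $f\colon A\to B$ has a $\Z$-cokernel if and only if $\Sigma f$ has a cokernel.
\end{Prop}
\begin{proof}
One implication is contained in Theorem~\ref{preservation}. For the other, let $c=\cl Uq\colon B\to Q$ be a cokernel of $\Sigma f$. We shall replace $c$ by an isomorphic cokernel to which Proposition~\ref{reflection} applies.

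The morphism $d=\cl U{\binom q{\pi_U}}\colon B\to Q\times\pi U$ satisfies $d\circ\Sigma f=0$. So $d=\cl V{\binom hs}\circ c$ for some $V\in\Sum(Q)$, $h\colon V\to Q$ and $s\colon V\to\pi U$. A witness $W\le q^{-1}(V)$ has the properties
\begin{equation}\label{W}
sq=\pi_U\ \text{ on } W,\qquad q\ \text{ is trivial on } U\setminus W.
\end{equation}
Put $V_1=s^{-1}(\pi W)$, with inclusion $v\colon V_1\to Q$. Note that $W\le q^{-1}(V_1)$. Consider the two morphisms from $Q$ to $Q\times\pi Q$ in $\Stab$
$$e_1=\Sigma\tbinom{1}{\pi_Q},\qquad e_2=\cl{V_1}{\tbinom{v}{\pi(q)s|_{V_1}}}.$$
On $W$ we have $\pi(q)sq=\pi(q)\pi_U=\pi_Qq$. Outside $W$, both $e_1c$ and $e_2c$ are represented by trivial morphisms, by \eqref{W} and (S3). Thus $e_1c=e_2c$, and $e_1=e_2$ because $c$ is an epimorphism. A witness $Q_0\le V_1$ for this equality has the properties
\begin{equation}\label{Q0}
\pi(q)s=\pi_Q\ \text{ on } Q_0,\qquad Q_0^c\ \text{ is null}.
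\end{equation}

Let $W_0=W\cap q^{-1}(Q_0)$, and let $q_0\colon W_0\to Q_0$ be the restriction of $q$. By \eqref{pi} and \eqref{Q0}, $s$ maps $Q_0$ into $\pi W\cap\pi(q)^{-1}(\pi Q_0)=\pi W_0$. The resulting morphism $s_0\colon Q_0\to\pi W_0$ satisfies
$$s_0q_0=\pi_{W_0},\qquad \pi(q_0)s_0=\pi_{Q_0}.$$
Its codomain being null, $s_0=s'\pi_{Q_0}$ for some $s'$. The two equalities show that $s'$ is inverse to $\pi(q_0)$.

Let $W_0^c$ be the complement of $W_0$ in $B$, and define
$$q'=q_0+\pi_{W_0^c}\colon\ B=W_0+W_0^c\longrightarrow Q'=Q_0+\pi(W_0^c).$$
Then $\pi(q')$ is invertible, since it is so on both summands. By Lemma~\ref{basic}(2), the morphisms $Q\to Q_0$ and $Q'\to Q_0$ represented by $(Q_0,1_{Q_0})$ are invertible in $\Stab$. By \eqref{W} and \eqref{Q0}, $q$ is trivial on $U\setminus W_0$. Hence these isomorphisms transform $c$ and $\Sigma q'$, respectively, into the same morphism $\cl{W_0}{q_0}$. So $\Sigma q'$ is a cokernel of $\Sigma f$, and $q'$ is a $\Z$-cokernel of $f$ by Proposition~\ref{reflection}.
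\end{proof}

We now drop the assumption on identities. Two sequences with the same middle term will be identified when there is an isomorphism between them which is the identity on that term. By Theorem~\ref{preservation}, each object $B$ gives a map $\Sigma_B$ from the short $\Z$-exact sequences with middle term $B$ to the short exact sequences of $\Stab$ with middle term $B$.

\begin{theorem}\label{lifting}
For a positive system of summands, each map $\Sigma_B$ is injective. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $\Sigma_B$ is bijective for every object $B$;
\item every identity of $\A$ has a $\Z$-kernel and a $\Z$-cokernel.
\end{enumerate}
\end{theorem}
\begin{proof}
If $(k,q)$ and $(k',q')$ have the same image, then $\Sigma(q'k)=0$ and $\Sigma(qk')=0$. So $q'k$ and $qk'$ are trivial, and $k$ and $k'$ factor through each other. The two sequences are therefore isomorphic.

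$(1)\Rightarrow(2)$ The sequence $B\xrightarrow{1}B\to0$ is short exact in $\Stab$. Let $(k,q)$ be a lifting. Then $q$ is trivial. Every trivial morphism with domain $B$ has a trivial composite with $k$, so it factors uniquely through $q$. Thus $q$ is a $\Z$-cokernel of $1_B$. In the same way, a lifting of $0\to B\xrightarrow{1}B$ provides a $\Z$-kernel of $1_B$.

$(2)\Rightarrow(1)$ Every morphism $g\colon X\to Y$ has a $\Z$-kernel, namely the pullback along $g$ of the $\Z$-kernel of $1_Y$. Let $(\cl Uf,c)$ be a short exact sequence with middle term $B$. By Lemma~\ref{basic}(3), $c$ is a cokernel of $\Sigma f$. By Proposition~\ref{creation}, $f$ has a $\Z$-cokernel $q$, and $\Sigma q\cong c$ by Theorem~\ref{preservation}. Let $k$ be the $\Z$-kernel of $q$. Since $f$ factors through $k$, the pair $(k,q)$ is short $\Z$-exact. Finally $\Sigma k$ is a kernel of $c$, so it is isomorphic to $\cl Uf$.
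\end{proof}

\section{The case of internal preorders}

\noindent{\bf Convention.} In this section $\C$ is a positive coherent category, for instance a pretopos, and $\A=\PO$.
\medskip

Given a relation $R$ on an object $X$ of $\C$, let $X[R]$ be the object $X+X$ with the relation
$$\Delta\cup(\iota_1\times\iota_2)(R\cup\Delta_X),$$
where $\iota_1,\iota_2$ are the coprojections. This is a preorder, because the two copies of $X$ are disjoint. A morphism $t\colon X+X\to T$ of $\C$ coequalizes the two projections of this preorder if and only if $t\iota_1=t\iota_2$ and $t\iota_1$ coequalizes the two projections of $R$.

\begin{theorem}\label{coequalizers}
The following conditions are equivalent:
\begin{enumerate}
\item $\Sigma_B$ is bijective for every internal preorder $B$;
\item every identity of $\PO$ has a $\Z$-cokernel;
\item $\C$ has coequalizers.
\end{enumerate}
\end{theorem}
\begin{proof}
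Since $\Z$-kernels always exist, $(1)\Leftrightarrow(2)$ is Theorem~\ref{lifting}. By Lemma~\ref{description}, the identity of $(X,\rho)$ has a $\Z$-cokernel if and only if the projections of $\rho$ have a coequalizer. This gives $(3)\Rightarrow(2)$. Applied to $X[R]$, it shows that under (2) the projections of any relation $R$ on $X$ have a coequalizer. A parallel pair with codomain $X$ has the same coequalizers as its image in $X\times X$, so (3) follows.
\end{proof}

\begin{theorem}\label{cokernels}
The following conditions are equivalent:
\begin{enumerate}
\item $\Stab(\C)$ has cokernels;
\item $\PO$ has $\Z$-cokernels;
\item $\C$ has coequalizers, and every relation on an object of $\C$ has a transitive closure.
\end{enumerate}
When $\C$ is a pretopos, they hold if and only if $\C$ is a $\tau$-pretopos.
\end{theorem}
\begin{proof}
$(3)\Rightarrow(2)$ follows from Lemma~\ref{description}, and $(2)\Rightarrow(1)$ from Theorem~\ref{preservation} and Lemma~\ref{basic}(3).

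$(1)\Rightarrow(2)$ By Proposition~\ref{creation}, it suffices to prove that the projections $r_1,r_2$ of any preorder $X=(X,\rho)$ have a coequalizer in $\C$. Let $D$ and $I$ be the object $1+1$ with the discrete and the indiscrete preorder, respectively, and call its two points $0$ and $1$. Let $f\colon X\times D\to X\times I$ be given by the identity of $X\times(1+1)$, and let $c=\cl Uq$ be a cokernel of $\Sigma f$.

Consider $t\colon X\to Y$ in $\C$ with $tr_1=tr_2$. The morphism $g=t\times1\colon X\times I\to(Y,\Delta)\times I$ has a trivial composite with $f$. So $\Sigma g=\cl Vh\circ c$, with some witness $W$. If a generalized element $(x,i)$ lies in the clopen subobject $W^c$, then so do the related elements $(x,0)$ and $(x,1)$. Since $g$ is trivial on $W^c$, this gives $(tx,0)=(tx,1)$. As the points $0$ and $1$ are disjoint, $W^c=0$. Hence $U=X\times I$, the morphism $q$ factors through $V$, and $g=hq$.

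There is at least one such $t$, namely $X\to1$, so $q_0=q(-,0)$ is defined on the whole of $X$. It coequalizes $r_1$ and $r_2$ because $qf$ is trivial. We have just seen that $\Eq(q_0)\le\Eq(t)$ for every $t$ as above. The regular epimorphism from $X$ onto the image of $q_0$ is thus the required coequalizer.

$(2)\Rightarrow(3)$ Coequalizers exist by Theorem~\ref{coequalizers}. Let $R$ be a relation on $X$, and let $X[0]\to X[R]$ be given by the identity of $X+X$. For this morphism, the coequalizer in Lemma~\ref{description} is the codiagonal $X+X\to X$, which maps the preorder of $X[R]$ onto $R\cup\Delta$. Hence there is a least preorder $R^*$ containing $R$. The composite $RR^*$ is transitive and contains $R$. If $T\ge R$ is transitive, then $T\cup\Delta$ is a preorder, so that $RR^*\le T(T\cup\Delta)\le T$. Thus $RR^*$ is the transitive closure of $R$.

For the last assertion, every $\tau$-pretopos satisfies (2) by \cite[Proposition~7.5]{BCG1}.
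\end{proof}

\section{Pretoposes without transitive closures}

For a first-order structure $M$, ``definable'' will mean definable without parameters, and a \emph{definable set} may be a subset of a finite disjoint union of powers of $M$. The quotients of definable sets by definable equivalence relations, together with the maps having a definable graph, form a Boolean pretopos $\mathsf{Int}(M)$. It is the pretopos completion of the category of definable sets \cite{MR}. Its finite limits, finite coproducts and images are computed as in $\mathsf{Set}$.

\begin{c-example}
For the field $K$ of complex numbers, the pretopos $\mathsf{Int}(K)$ does not have coequalizers.
\end{c-example}
\begin{proof}
Let $X=(K\setminus\{0\})^2$ and $v(x,t)=(tx,t)$. Suppose that $1_X$ and $v$ have a coequalizer, with kernel pair $E$. For each $n\ge1$ the definable equivalence relation
$$\{((x,t),(x',t))\mid t^n\ne1\ \text{ or }\ x^n=x'^{\,n}\}$$
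contains the graph of $v$, hence $E$. If $t$ is a primitive $n$-th root of unity, the $E$-class of $(1,t)$ therefore has exactly $n$ elements. This is impossible, since the finite fibres of a constructible family have bounded cardinality.
\end{proof}

To separate coequalizers from transitive closures, we construct a structure in which undirected reachability is always definable, whereas directed reachability is not. This contrast is familiar in finite model theory \cite{AF,ELT}. The idea of running back and forth along an edge, used in Lemma~\ref{zigzag}, is adapted from \cite{ELT}.

By a \emph{space} we mean a set with a function $d$ on ordered pairs, with values in $\mathbb N\cup\{\infty\}$, such that:
\begin{itemize}
\item $d(x,y)=0$ if and only if $x=y$;
\item $d(x,z)\le d(x,y)+d(y,z)$;
\item $x=y$ whenever $d(x,y)$ and $d(y,x)$ are both finite.
\end{itemize}
By a \emph{graph} we mean a finite directed graph without directed cycles, whose edges have positive integer weights. A graph becomes a space if $d(x,y)$ is defined as the least weight of a directed path from $x$ to $y$.

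\begin{lemma}\label{gluing}
Let $A$ be a finite space and $P$ a graph, whose vertices may belong to $A$. Suppose that every path of $P$ from $u\in A$ to $v\in A$ has weight at least $d(u,v)$. Form $P^+$ by adding to $P$ the points of $A$, and an edge $u\to v$ of weight $d(u,v)$ whenever $u,v\in A$ and $0<d(u,v)<\infty$. Then $P^+$ is a graph, and it contains $A$ as a subspace.
\end{lemma}
\begin{proof}
A path of $P^+$ from $u\in A$ to $v\in A$ consists of added edges and of paths of $P$ between points of $A$. Its weight is thus at least $d(u,v)$. A cycle would contain an added edge $u\to v$ and a path from $v$ to $u$, making both $d(u,v)$ and $d(v,u)$ finite.
\end{proof}

In particular, two finite spaces can be amalgamated along a common subspace $S$, in such a way that they meet only in $S$ and all finite distances between them are attained through points of $S$. By Fra\"iss\'e's theorem \cite[Section~7.1]{Hodges}, there is then a countable space $M$ with the following property: for every finite $A\subseteq M$, each finite space containing $A$ as a subspace embeds isometrically in $M$ over $A$. In the situation of Lemma~\ref{gluing} with $A\subseteq M$, we may therefore regard $P^+$ as a subspace of $M$.

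We view $M$ as a structure for the relations $d(x,y)\le n$, $n\in\mathbb N$. For $a\in M^k$ we write $|a|$ for the set of entries of $a$. Two tuples $a,a'\in M^k$ are \emph{$N$-equivalent} if $d(a_i,a_j)=d(a'_i,a'_j)$ whenever one of the two sides is at most $N$. There are finitely many $N$-equivalence classes in $M^k$, and each is definable.

\begin{lemma}\label{QE}
A subset of $M^k$ is definable if and only if it is a union of $N$-equivalence classes for some $N$.
\end{lemma}
\begin{proof}
It suffices to prove that such unions are stable under projections. Let $a$ and $a'$ be $2N$-equivalent and let $b\in M$. We look for $b'$ such that $(a,b)$ and $(a',b')$ are $N$-equivalent, and we may suppose that $b\notin|a|$.

Let $P$ have as vertices the points of $|a'|$ and a new point $b'$. Give it an edge $a'_i\to b'$ of weight $d(a_i,b)$, and an edge $b'\to a'_i$ of weight $d(b,a_i)$, whenever the weight in question is at most $N$. There are no cycles. A path $a'_i\to b'\to a'_j$ has a weight $w$ with $d(a_i,a_j)\le w\le2N$, so $d(a'_i,a'_j)\le w$. Hence Lemma~\ref{gluing} applies with $A=|a'|$, and we may regard $b'$ as a point of $M$.

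By construction, distances at most $N$ do not increase in passing from $(a,b)$ to $(a',b')$. Nor do they increase in the opposite direction, because every edge of $P^+$ of weight at most $N$ has the weight of the corresponding distance in $(a,b)$.
\end{proof}

\begin{lemma}\label{zigzag}
Let $a\in M^k$, $b\in M^l$, $S=|a|\cap|b|$ and $m=k+l$. Let $a'$ be $mN$-equivalent to $a$, with $a'_i=a_i$ whenever $a_i\in S$. Then there are tuples
$$a=a^0,\ b^0,\ a^1,\ b^1,\ \dots,\ a^r=a'$$
such that all the pairs $(a^j,b^j)$ and $(a^{j+1},b^j)$ are $N$-equivalent to $(a,b)$.
\end{lemma}
\begin{proof}
We may suppose that $m\ge1$. Amalgamate $|a|\cup|a'|$ with a new copy of $|a|$ along $S$. This gives a tuple $a''$ of $M$, isometric to $a$, such that $a''_i=a_i$ whenever $a_i\in S$. Moreover $|a''|$ meets $|a|\cup|a'|$ only in $S$, and the finite distances between these two sets are attained through $S$. It is enough to join $a'$ to $a''$ by a sequence of the required kind, since the same argument then joins $a$ to $a''$.

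Let $P$ have the vertex set $S\sqcup X_0\sqcup\dots\sqcup X_{2m}$, where $X_0=|a'|\setminus S$ and $X_{2m}=|a''|\setminus S$. The remaining $X_j$ are new copies of $|a|\setminus S$ for $j$ even, and of $|b|\setminus S$ for $j$ odd. The evident projection $\varphi\colon P\to|a|\cup|b|$ is bijective on each \emph{block} $S\cup X_{j-1}\cup X_j$. Give $P$ an edge $u\to v$ of weight $d(\varphi u,\varphi v)$ whenever $u$ and $v$ lie in a common block and $0<d(\varphi u,\varphi v)\le N$.

A path of $P$ projects to a sequence of pairwise distinct points of $|a|\cup|b|$, by the third axiom for spaces. So $P$ has no cycles, and each of its paths has fewer than $m$ edges and weight at most $mN$.

We check the hypothesis of Lemma~\ref{gluing} for $A=|a'|\cup|a''|$. If a path of weight $w$ goes from $u\in|a'|$ to $v\in|a'|$, then $d(\varphi u,\varphi v)\le w\le mN$, and so $d(u,v)=d(\varphi u,\varphi v)\le w$. The same holds for $|a''|$. A path between $X_0$ and $X_{2m}$ must meet $S$, since otherwise it would have at least $2m$ edges. It thus splits into two paths of the previous kinds. We may therefore regard $P^+$ as a subspace of $M$.

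Let $u$ and $v$ lie in a common block. If $d(\varphi u,\varphi v)\le N$, then $d(u,v)\le d(\varphi u,\varphi v)$ by construction. If $d(u,v)\le N$, take a shortest path from $u$ to $v$ in $P^+$, and split at a point of $S$ each added edge between $X_0$ and $X_{2m}$. Every edge of the resulting path has weight at most $N$, and lies in $P$, in $|a'|$ or in $|a''|$. Hence $\varphi$ preserves its weight, and $d(\varphi u,\varphi v)\le d(u,v)$. Each block thus yields a pair which is $N$-equivalent to $(a,b)$, and the successive blocks join $a'$ to $a''$.
\end{proof}

\begin{Prop}\label{closure}
If $E$ is a definable relation on a definable set $X$ of $M$, then the equivalence relation $\overline E$ generated by $E$ is definable.
\end{Prop}
\begin{proof}
We use induction on a bound $k$ for the cardinalities of the sets $|x|$, $x\in X$. If $k=0$, then $X$ is a finite disjoint union of copies of $M^0$, and every relation on $X$ is definable. Let $k>0$. We may suppose that $E$ is reflexive and symmetric.

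Let $E_0$ consist of the pairs $(x,y)\in E$ with $|x|=|y|$. The number of elements of $X$ with a given set of entries is bounded. So $\overline{E_0}$ is a finite power of $E_0$, and it is definable. Replace $E$ by $\overline{E_0}\,E\,\overline{E_0}$, which does not change $\overline E$. Let $X_1$ be the definable set of those $x$ all of whose $E$-neighbours $y$ satisfy $|y|=|x|$. The neighbours of $x\in X_1$ form its $\overline{E_0}$-class, and this class is contained in $X_1$. Thus $X_1$ is a union of $\overline E$-classes, on which $\overline E=E$. Removing it, we may suppose that every $x$ has a neighbour $y$ with $|y|\ne|x|$. For such a neighbour, $|x|\cap|y|$ has fewer than $k$ elements.

By Lemma~\ref{QE}, there is an $N$ such that $E$ is a union of $N$-equivalence classes on each pair of components of the ambient disjoint union. Let $L=2nN$, where $n$ bounds the lengths of the tuples in $X$. Fix an ordering of the subsets of $\{1,\dots,n\}$. Let $I(x)$ be the first subset of the form $\{i\mid x_i\in|y|\}$, where $y$ is a neighbour of $x$ with $|y|\ne|x|$. Put
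$$\theta(x)=\bigl(\text{the component of }x,\ \text{the $L$-equivalence class of }x,\ I(x),\ (x_i)_{i\in I(x)}\bigr).$$
The first three entries take finitely many values. So $\theta$ is a definable map onto a definable set whose tuples have fewer than $k$ distinct entries. By Lemma~\ref{zigzag}, $\theta(x)=\theta(x')$ implies $(x,x')\in\overline E$. Therefore $\overline E=\theta^{-1}\bigl(\overline{\theta(E)}\bigr)$, which is definable by the induction hypothesis.
\end{proof}

\begin{theorem}\label{separation}
There is a Boolean pretopos $\C$ which has coequalizers and is not a $\tau$-pretopos. For this pretopos all the maps $\Sigma_B$ are bijective, although $\Stab(\C)$ does not have all cokernels.
\end{theorem}
\begin{proof}
By Proposition~\ref{closure}, $\mathsf{Int}(M)$ has coequalizers, computed as in $\mathsf{Set}$. Define $\C$ as follows. An object is a sequence of sets $(X_n)_{n\in\mathbb N}$, together with an object of $\mathsf{Int}(M)$ whose underlying set is $X_n$ for all large $n$. A morphism is a sequence of maps which, for all large $n$, coincide with one and the same morphism of $\mathsf{Int}(M)$. Finite limits, finite colimits, images and complements exist in $\C$ and are computed termwise, and termwise bijections are invertible. Hence $\C$ is a Boolean pretopos with coequalizers.

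Consider the relation $R=\{(x,y)\mid d(x,y)\le1\}$ on $M$. Its transitive closure in $\mathsf{Set}$ is $F=\{(x,y)\mid d(x,y)<\infty\}$, since Lemma~\ref{gluing} allows us to insert a path of $d(x,y)$ edges of weight $1$ from $x$ to $y$. For every $N$, a pair with $d(x,y)=N+1$ is $N$-equivalent to a pair whose two distances are infinite. By Lemma~\ref{QE}, $F$ is not definable.

Suppose that the constant sequence $R$ has a transitive closure $(T_n)$ in $\C$. Each $T_n$ contains $F$. Replacing a single term $T_n$ by $F$ gives another transitive relation of $\C$ containing $R$, so that $T_n=F$ for every $n$. But $T_n$ is definable for large $n$, a contradiction. The last assertion follows from Theorems~\ref{coequalizers} and~\ref{cokernels}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Ajtai and R. Fagin, \emph{Reachability is harder for directed than for undirected finite graphs}, J. Symbolic Logic 55 (1990), 113--150.

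\bibitem{BCG1} F. Borceux, F. Campanini and M. Gran, \emph{The stable category of preorders in a pretopos I: general theory}, J. Pure Appl. Algebra 226 (2022), 106997; arXiv:2201.05992.

\bibitem{BCG2} F. Borceux, F. Campanini and M. Gran, \emph{The stable category of preorders in a pretopos II: the universal property}, Ann. Mat. Pura Appl. 201 (2022), 2847--2869; arXiv:2201.08016.

\bibitem{BCG3} F. Borceux, F. Campanini and M. Gran, \emph{Pretorsion theories in lextensive categories}, Israel J. Math. 265 (2025), 833--866; arXiv:2205.11054. Statements in \cite{BCG1,BCG2,BCG3} are numbered as in the arXiv versions.

\bibitem{BC} F. Borceux and M. M. Clementino, \emph{On coherent systems of subobjects with application to torsion theory}, arXiv:2210.14337.

\bibitem{CLW} A. Carboni, S. Lack and R. F. C. Walters, \emph{Introduction to extensive and distributive categories}, J. Pure Appl. Algebra 84 (1993), 145--158.

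\bibitem{ELT} L. Egri, B. Larose and P. Tesson, \emph{Directed st-connectivity is not expressible in symmetric Datalog}, in: ICALP 2008, Lecture Notes in Comput. Sci. 5126, Springer, 2008.

\bibitem{FF} A. Facchini and C. A. Finocchiaro, \emph{Pretorsion theories, stable category and preordered sets}, Ann. Mat. Pura Appl. 199 (2020), 1073--1089.

\bibitem{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Elep} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{MR} M. Makkai and G. E. Reyes, \emph{First Order Categorical Logic}, Lecture Notes in Math. 611, Springer, 1977.

\end{thebibliography}

\end{document}
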